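\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\renewcommand{\Re}{\operatorname{Re}}

\title[Energy fluctuations out of equilibrium]{Energy fluctuations out of equilibrium across the crossover from normal diffusion to superdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the harmonic chain with a Poissonian exchange noise and a flip noise of intensity $\gamma_n$. The chain starts from a product measure with a slowly varying temperature. In every regime of $\gamma_n$, from $\gamma_n=0$ to $\gamma_n$ of order one, we prove that the energy fluctuation field converges as a process to an explicit Gaussian limit. We also prove the hydrodynamic limit in probability from deterministic initial data, and an estimate of the equilibrium correlation function which is uniform in time and in the flip intensity.
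\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional chain of oscillators is expected to conduct heat anomalously when a conservation law protects its long waves from damping. This can be proved for harmonic chains perturbed by a conservative noise \cite{BBO}. We work with the model of Bernardin and Stoltz \cite{BS}, whose deterministic part is
\[
\dot\omega_x=\omega_{x+1}-\omega_{x-1},\qquad x\in\Z .
\]
Neighbouring values are exchanged at rate $\lambda>0$, and each value changes sign at rate $\gamma\ge0$. The energy $\sum\omega_x^2$ is always conserved. The volume $\sum\omega_x$ is conserved only for $\gamma=0$, and in that case the equilibrium energy correlations solve a skew $3/4$-fractional heat equation \cite{BGJ}.

Bernardin, Gon\c calves, Jara, Sasada and Simon \cite{BGJSS} took $\gamma=cn^{-b}$, where $n$ is the space scale. They found the limit of the equilibrium correlation function for $b<2/3$, where it is the heat kernel, and for $b>1$, where it is the fractional kernel. The closest later work is \cite{BGJS}. There the Poissonian noises are replaced by Brownian ones, and for $b=1$ the equilibrium fluctuation field is shown to converge to an Ornstein--Uhlenbeck process driven by an interpolating L\'evy operator. The authors point out that their method also gives the correlation function for the other values of $b$ and for Poissonian noises. For the field itself with Poissonian noises, they conjecture the convergence of finite-dimensional distributions, and they leave open whether the obstruction to tightness is technical or intrinsic.

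Less is known out of equilibrium. In the superdiffusive case, the fractional heat equation was derived for the \emph{expected} energy profile of the chain with momentum exchanges in \cite{JKO}. Laws of large numbers are available for some diffusive chains \cite{B,S}. Most recently, Komorowski, Olla and Simon \cite{KOS} proved one for the pinned chain with velocity flips, under a fourth moment bound on the initial data. They name the superdiffusive case as a further direction. We know of no central limit theorem out of equilibrium for a superdiffusive chain.

We prove such a theorem for the model of \cite{BGJSS}, for all $\lambda>0$ and the whole range of flip intensities. In equilibrium it contains the two energy theorems of \cite{BGJSS} and answers both questions of \cite{BGJS}: the conjectured limit holds, and the field is tight. Out of equilibrium the limiting noise has a new form, which involves the temperature both at the point where a long wave is scattered and at the point where it was emitted. We also prove a law of large numbers for deterministic initial data with no moment assumption.

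We start, as in \cite{BGJ,BGJSS,BGJS}, by adding a quadratic corrector to the energy field. Two further estimates replace the use of stationarity. The first is a concentration inequality for quadratic functions, which the dynamics propagates for all times. The second says that a wave spreads for a typical realization of the noise, and not only on average.

\section{Model and notations}

We fix $\lambda>0$ and $\bar\gamma>0$, and take $\gamma\in[0,\bar\gamma]$. For sequences indexed by $\Z$ we write
\[
w\cdot w'=\sum_xw_xw'_x,\quad \|w\|^2=\sum_x|w_x|^2,\quad \widehat w(q)=\sum_xw_xe^{-iqx},\quad(\tau_xw)_y=w_{y-x}.
\]
The canonical basis is $(e_x)$. For a function on $\R$, $\widehat f(k)=\int f(u)e^{-iku}du$. Square roots are principal. Constants $C$ may depend on $\lambda$, $\bar\gamma$ and the fixed data of a statement, but not on $n$ or $\gamma$.

Both noises act by orthogonal reflections $R_v\omega=\omega-2(v\cdot\omega)v$. Set
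\[
v_1=e_0,\quad r_1=\gamma,\qquad v_2=(e_1-e_0)/\sqrt2,\quad r_2=\lambda .
\]
The reflection along $\tau_xv_1$ flips $\omega_x$, and the one along $\tau_xv_2$ exchanges $\omega_x$ and $\omega_{x+1}$. To each $v=\tau_xv_j$ we attach an independent Poisson process $N_v$ of rate $r_v=r_j$. The dynamics is
\begin{equation}\label{sde}
d\omega(t)=A\omega(t)\,dt-2\sum_v\big(v\cdot\omega(t-)\big)\,v\;dN_v(t),\qquad (A\omega)_x=\omega_{x+1}-\omega_{x-1}.
\end{equation}
We recall in Appendix \ref{appA} that $\omega(t)=U_t\omega(0)$, where $U_t$ is a random orthogonal operator of $\ell^2(\Z)$. Its law is translation invariant, and
\begin{equation}\label{rev}
U_t^*\overset{\rm law}{=}JU_tJ,\qquad (Jw)_x=w_{-x}.
\end{equation}

The flip intensity $\gamma=\gamma_n$ depends on the scaling parameter. We put
\[
\ve_n=\gamma_n+\tfrac1n,\qquad \theta_n=n^2\sqrt{\ve_n},
\]
and observe the chain at times $t\theta_n$. We assume only that
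\[
\gamma_n\to\gamma_\infty\in[0,\bar\gamma],\qquad \frac1{n\ve_n}\to\alpha\in[0,1].
\]
Every bounded sequence of intensities has a subsequence of this kind. Note that $\alpha=0$ if $\gamma_\infty>0$.

Let $T:\R\to[0,\infty)$ be bounded and continuous. Let $(\xi_x)$ be i.i.d.\ variables, independent of the clocks, with mean $0$, variance $1$ and $\chi:=\operatorname{Var}(\xi_0^2)<\infty$. The initial condition is
\begin{equation}\label{init}
\omega_x(0)=\sqrt{T(x/n)}\;\xi_x .
\end{equation}
For Gaussian $\xi_x$ this is the local Gibbs measure, and $\chi=2$. The energy fluctuation field is
\[
\mc E^n_t(f)=\frac1{\sqrt n}\sum_xf\big(\tfrac xn\big)\big\{\omega_x(t\theta_n)^2-\E\,\omega_x(t\theta_n)^2\big\},\qquad f\in\mc S(\R).
\]

\section{Statement of the results}

Define
\[
\psi(k)=\frac{\kappa k^2}{\sqrt{1-\alpha+i\alpha k/2}},\qquad \kappa=\lambda\sqrt{\gamma_\infty}+\frac1{\sqrt{\gamma_\infty}+\sqrt{\gamma_\infty+2\lambda}} .
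\]
We shall see that $e^{-t\psi}$ is a limit of characteristic functions. Hence there is a L\'evy process $Z$ with $\E e^{ikZ_t}=e^{-t\psi(k)}$, and $Z_t$ has a density for $t>0$. We set
\[
P_tf(u)=\E f(u+Z_t),\qquad T_t(u)=\E\,T(u-Z_t).
\]
For $\gamma_n=cn^{-b}$ the regimes are as follows.
\[
\begin{array}{c|c|c|c}
 &\theta_n\sim&\alpha&\psi(k)\\ \hline
b=0&\sqrt c\,n^2&0&\kappa k^2\\
0<b<1&\sqrt c\,n^{2-b/2}&0&k^2/\sqrt{2\lambda}\\
b=1&\sqrt{1+c}\;n^{3/2}&1/(1+c)&\sqrt{1+c}\;k^2/\sqrt{\lambda(2c+ik)}\\
b>1\text{ or }c=0&n^{3/2}&1&k^2/\sqrt{i\lambda k}
\end{array}
\]

To describe the noise, let $\nu_p=2(1-\alpha)+\lambda p^2$ for $p\ne0$, and
\[
G_pf(u)=\int_0^\infty e^{-\nu_ps}f(u-\alpha s)\,ds,\qquad G_p^*f(u)=\int_0^\infty e^{-\nu_ps}f(u+\alpha s)\,ds .
\]
We introduce the quadratic form
\begin{equation}\label{Q}
\mathbb Q_t(f)=\begin{cases}\displaystyle\frac4\pi\iint_{\R^2}\nu_p^2\;T_t(u)\;G_p^*T_t(u)\;\big(G_pf'(u)\big)^2\,du\,dp&\text{if }\gamma_\infty=0,\\[3mm]
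\displaystyle4\kappa\int_\R T_t(u)^2f'(u)^2\,du&\text{if }\gamma_\infty>0,\end{cases}
\end{equation}
and denote its bilinear form by $\mathbb Q_t(f,g)$. If $\gamma_\infty=\alpha=0$, the first expression reduces to the second.

\begin{theorem}[Energy fluctuations]\label{th:fl}
Start the chain from \eqref{init}.
\begin{enumerate}
\item[(i)] The finite-dimensional distributions and the covariances of $\mc E^n$ converge to those of the centered Gaussian process $\mc E$ with
\begin{equation}\label{cov}
\E\big[\mc E_t(f)\mc E_s(g)\big]=\chi\int_\R T^2\,P_tf\,P_sg\;du+\int_0^{s\wedge t}\mathbb Q_r\big(P_{t-r}f,P_{s-r}g\big)\,dr .
\end{equation}
\item[(ii)] If $\E\xi_0^{16}<\infty$, then for every $t_*>0$ the field $\mc E^n$ converges in law in the Skorokhod space $D([0,t_*],\mc S'(\R))$, and the limit is continuous.
\end{enumerate}
\end{theorem}

Thus $\mc E$ is the Ornstein--Uhlenbeck process associated with $P_t$ and a noise of covariance $\mathbb Q_t\,dt$. The fourth moment assumed in (i) is necessary for the field to have a variance. We do not claim that the exponent $16$ in (ii) is optimal.

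\begin{remark}
At Gibbs equilibrium with $T\equiv\beta^{-1}$, formula \eqref{cov} gives $\E[\mc E^n_t(f)\mc E^n_0(h)]\to2\beta^{-2}\int h\,P_tf$. This recovers Theorems 3.1 and 3.2 of \cite{BGJSS} and fills the window $b\in[2/3,1]$, in the way anticipated in \cite{BGJSS,BGJS}. For $b=0$, the diffusion coefficient in the time scale $n^2$ is $\lambda+(c+\sqrt{c^2+2\lambda c})^{-1}$, rather than the value $\lambda+(2\lambda c)^{-1/2}$ printed in the arXiv version of \cite{BGJSS}.
\end{remark}

\begin{remark}
Fractional fluctuating hydrodynamics has been studied for models with built-in long jumps \cite{BGM,BH}. By analogy one might expect a noise of the form $\iint T_t(u)T_t(u')(f(u)-f(u'))^2\,\Pi(u-u')\,du\,du'$. For $\alpha>0$, \eqref{Q} is a different functional of the profile. Indeed, take a nonzero compactly supported profile, and a nonzero $f\ge0$ supported to its left. The double integral vanishes. But \eqref{Q} is positive, since $G_pf'=-\nu_pG_pf/\alpha\neq0$ on the support of the profile.
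\end{remark}

The next result concerns deterministic data. A configuration $\omega$ with energy of order $n$ corresponds to $\eta^n=\omega/\sqrt n$.

\begin{theorem}[Hydrodynamic limit]\label{th:hl}
Let $\eta^n\in\ell^2(\Z)$ be real, and suppose that $\sum_x(\eta^n_x)^2\delta_{x/n}$ converges weakly to a finite measure $\mathfrak m$. If $\alpha>0$, suppose also that
\begin{equation}\label{low}
\lim_{n\to\infty}\int_{|q|\le R/\sqrt n}|\widehat\eta^{\,n}(q)|^2dq=0\quad\text{for every }R>0 .
\end{equation}
Then for all $t>0$ and all bounded continuous $f$,
\[
\sum_xf\big(\tfrac xn\big)(U_{t\theta_n}\eta^n)_x^2\longrightarrow\int P_tf\,d\mathfrak m\quad\text{in probability}.
\]
For $\alpha>0$ the statement is false without \eqref{low}.
\end{theorem}

At equilibrium, the covariance of $\omega_x(t)^2$ and $\omega_0(0)^2$ given the clocks is $2\beta^{-2}U_t(x,0)^2$. The choice $\eta^n=e_0$ therefore gives a quenched version of the theorems of \cite{BGJSS}. Here is another consequence.

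\begin{corollary}[Local equilibrium]\label{cor}
Start from \eqref{init}. Let $t>0$, $x_n/n\to u$, and let $w\in\ell^2(\Z)$ be real. Then $\tau_{x_n}w\cdot\omega(t\theta_n)$ converges in law to a centered Gaussian variable of variance $T_t(u)\|w\|^2$.
\end{corollary}

Finally, we estimate the normalized equilibrium correlation function $S_t(x)=\E\,U_t(x,0)^2$ without taking any limit. For $0<|k|\le\pi$ set $\cc=\cos\frac k2$, $\sn=\sin\frac k2$, and
\begin{equation}\label{Psi}
\zeta=\sqrt{\gamma^2+2\gamma\lambda+(1+\lambda^2)\sn^2+i\lambda\sin k},\qquad \Psi(k)=4\sn^2\Big(\lambda+\frac1{\gamma+\zeta}\Big).
\end{equation}
We put $\Psi(0)=0$.

\begin{theorem}[Correlation function]\label{th:co}
For all $\gamma\in[0,\bar\gamma]$ and $0<|k|\le\pi$,
\[
\sup_{t\ge0}\Big|\sum_xe^{ikx}S_t(x)-e^{-t\Psi(k)}\Big|\le\frac{Ck^2}{(\gamma+|k|)^{3/2}}\le C|k|^{1/2}.
\]
For $\gamma=0$ the order $|k|^{1/2}$ is attained as $k\to0$.
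\end{theorem}

\section{The fluctuation-dissipation equation}

\subsection{Quadratic functions}

For a complex symmetric matrix $H$ let
\[
Q_H(\omega)=\omega\cdot H\omega,\qquad w_v(H)=Hv-(v\cdot Hv)\,v .
\]
We have $R_vHR_v-H=-2\big(v\otimes w_v(H)+w_v(H)\otimes v\big)$ and $v\cdot w_v(H)=0$. The generator maps $Q_H$ to $Q_{LH}$, where
\begin{align*}
LH&=HA-AH+\sum_vr_v(R_vHR_v-H)\\
&=HA-AH-2(BH+HB)+4\sum_vr_v(v\cdot Hv)\,v\otimes v ,
\end{align*}
and $B=\sum_vr_v\,v\otimes v=\gamma-\frac\lambda2\Delta$. The map $L$ is bounded for the operator norm and for the Hilbert--Schmidt norm. Since $A$ is antisymmetric and each $R_v$ is orthogonal,
\begin{equation}\label{dir}
\mc D(H):=-\Re\langle H,LH\rangle_\HS=4\sum_vr_v\|w_v(H)\|^2 .
\end{equation}
If $\omega(0)\in\ell^2$ and $s\mapsto H_s$ is a $C^1$ curve of bounded operators, It\^o's formula reads
\begin{equation}\label{ito}
Q_{H_t}(\omega(t))=Q_{H_0}(\omega(0))+\int_0^tQ_{(\partial_s+L)H_s}(\omega(s))\,ds+M_t[H].
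\end{equation}
The martingale and its bracket are
\begin{align}
M_t[H]&=-4\sum_v\int_0^t\big(v\cdot\omega(s-)\big)\big(w_v(H_s)\cdot\omega(s-)\big)\,\big(dN_v(s)-r_v\,ds\big),\notag\\
\langle M[H]\rangle_t&=16\int_0^t\sum_vr_v\big(v\cdot\omega(s)\big)^2\big|w_v(H_s)\cdot\omega(s)\big|^2ds.\label{br}
\end{align}
In particular $\E\,Q_H(U_t\eta)=Q_{e^{tL}H}(\eta)$.

\subsection{Resolution}

Let $|k|\le\pi$, and let $h$ be an even sequence with $\widehat h$ bounded. Set $[h]_k(x,y)=e^{ik(x+y)/2}h_{x-y}$, so that for real $\eta$
\begin{equation}\label{wig}
Q_{[h]_k}(\eta)=\int_{-\pi}^\pi\widehat h(q)\,\overline{\widehat\eta(q+\tfrac k2)}\,\widehat\eta(q-\tfrac k2)\,\frac{dq}{2\pi}.
\end{equation}
Substitution gives $L[h]_k=[L_kh]_k$ where, with $\mu=\lambda\cc-i\sn$,
\[
L_kh=-4(\gamma+\lambda)h+2\mu(\tau_1h+\tau_{-1}h)+4\gamma h_0e_0+4\lambda(\cc h_0-h_1)\big(\cc e_0-\tfrac12e_1-\tfrac12e_{-1}\big).
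\]
On even sequences $L_k$ is symmetric for the bilinear product $h\cdot h'$. In Fourier variables,
\begin{align}
\widehat{L_kh}(q)&=-m_k(q)\widehat h(q)+4\gamma h_0+4\lambda(\cc h_0-h_1)(\cc-\cos q),\label{Lk}\\
m_k(q)&=4\gamma+4\lambda(1-\cc\cos q)+4i\sn\cos q .\notag
\end{align}
Moreover $w_{\tau_xv_j}([h]_k)=e^{ikx}\tau_xw_j$, where $w_j=w_j(k,h)$ is given by
\begin{equation}\label{wj}
\widehat w_1(q)=\widehat h(q-\tfrac k2)-h_0,\qquad \widehat w_2(q)=\widehat h(q-\tfrac k2)\widehat v_2(q-k)-e^{ik/2}(\cc h_0-h_1)\widehat v_2(q).
\end{equation}
The analogue of \eqref{dir} is
\begin{equation}\label{dirk}
\mc D_k(h):=-\Re(\bar h\cdot L_kh)=4\sum_jr_j\|w_j(k,h)\|^2 .
\end{equation}
Indeed, both sides equal $\int\Re m_k\,|\widehat h|^2\frac{dq}{2\pi}-4\gamma|h_0|^2-4\lambda|\cc h_0-h_1|^2$. Hence $e^{tL_k}$ is a contraction of $\ell^2$.

For $k\neq0$ we define the corrector $K^k$ by $K^k_0=0$ and
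\[
K^k_y=\frac{-i\sn}{\gamma+\zeta}\,X^{|y|-1}\quad(y\ne0),\qquad X=\frac{\mu}{\gamma+\lambda+\zeta}.
\]
We set $K^0=0$ and $g^k=e_0+K^k$. It is a variant of the correctors of \cite{BGJ,BGJSS}, in which the exchange noise and the harmonic transport are both inverted exactly.

\begin{lemma}\label{lem:fd}
We have $L_kg^k=-\Psi(k)e_0$. In particular $\mc D_k(g^k)=\Re\Psi(k)$.
\end{lemma}

\begin{proof}
Since $\zeta^2=(\gamma+\lambda)^2-\mu^2$, we have $\mu X^{\pm1}=\gamma+\lambda\mp\zeta$. Thus $(L_kg^k)_y=0$ for $|y|\ge2$. The remaining entries are
\[
(L_kg^k)_1=-2i\sn-2(\gamma+\zeta)K_1^k=0,\qquad (L_kg^k)_0=-4\lambda\sn^2-4i\sn K^k_1=-\Psi(k).\qedhere
\]
\end{proof}

\subsection{Sharp estimates}

Let $d_n=n^{-2}\ve_n^{-3/2}$. Then $d_n\le n^{-1/2}$ and $\theta_nd_n\le n$.

\begin{lemma}\label{lem:est}
For $0<|k|\le\pi$ we have $|\Psi|\le\sqrt2\,\Re\Psi$ and
\[
|\Psi(k)|\le\frac{Ck^2}{(\gamma+|k|)^{1/2}},\quad |K_1^k|\le\frac{C|k|}{(\gamma+|k|)^{1/2}},\quad \|K^k\|^2\le\frac{Ck^2}{(\gamma+|k|)^{3/2}} .
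\]
If $\gamma=\gamma_n$ and $|k|\le\pi n$, then
\[
\theta_n|\Psi(k/n)|\le C(1+k^2),\qquad \|K^{k/n}\|^2\le C(1+k^2)d_n .
\]
For fixed $k$, $\theta_n\Psi(k/n)\to\psi(k)$.
\end{lemma}

\begin{proof}
By \eqref{Psi}, $|\arg\zeta|\le\pi/4$ and $|\zeta|^2\asymp\gamma+|k|$. So $|\gamma+\zeta|\ge|\zeta|$ and $|\arg\Psi|\le\pi/4$. Also
\[
1-|X|^4=1-\Big|\frac{\gamma+\lambda-\zeta}{\gamma+\lambda+\zeta}\Big|^2=\frac{4(\gamma+\lambda)\Re\zeta}{|\gamma+\lambda+\zeta|^2}\ge\frac{|\zeta|}C .
\]
As $\|K^k\|^2=2|K_1^k|^2/(1-|X|^2)$, the first bounds follow. The scaled bounds follow from $\gamma_n+|k|/n\ge\ve_n\min(1,|k|)$. The limit is immediate if $\gamma_\infty>0$. If $\gamma_\infty=0$, use $\gamma_n/\ve_n\to1-\alpha$ and $\zeta(k/n)^2/\ve_n\to\lambda(2(1-\alpha)+i\alpha k)$.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $h^k(t)=e^{tL_k}e_0$ and $\rho(t)=h^k(t)-e^{-t\Psi(k)}g^k$. Then
\[
\sup_t\|\rho(t)\|^2+\int_0^\infty\mc D_k(\rho(t))\,dt+\sup_t|\rho_0(t)|\le C\|K^k\|^2 .
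\]
\end{lemma}

\begin{proof}
For $k=0$ we have $\rho=0$. Otherwise write $K=K^k$. By Lemma \ref{lem:fd},
\[
\partial_t\rho=L_k\rho+\Psi e^{-t\Psi}K,\qquad\rho(0)=-K .
\]
Since $\int_0^\infty|\Psi e^{-t\Psi}|dt\le\sqrt2$, contractivity gives $\|\rho(t)\|\le3\|K\|$. Integrating $\partial_t\|\rho\|^2$ gives the bound on the Dirichlet form. For the last bound, let $Y=g^k\cdot\rho=\rho_0+K\cdot\rho$. By the symmetry of $L_k$,
\[
Y'=-\Psi Y+\Psi\,\big(K\cdot\rho+e^{-t\Psi}K\cdot K\big),\qquad Y(0)=-K\cdot K .
\]
Hence $|Y|\le C\|K\|^2$, and the same bound holds for $\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:co}]
Since $[e_0]_k$ is the diagonal matrix with entries $e^{ikx}$, we have $\sum_xe^{ikx}S_t(x)=h^k_0(t)=e^{-t\Psi}+\rho_0(t)$. The upper bound follows from Lemmas \ref{lem:est} and \ref{lem:rho}.

For the lower bound, write $\Psi_\gamma$ to display the flip intensity. Increasing $\gamma$ by $z/4$ adds $-z(h-h_0e_0)$ to $L_kh$. Lemma \ref{lem:fd} then gives, for $z>0$,
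\[
\int_0^\infty e^{-zt}h_0^k(t)\,dt=\frac1{z+\Psi_{\gamma+z/4}(k)} .
\]
Take $\gamma=0$, $z=|k|^{3/2}$ and $k\to0$. Passing from intensity $0$ to $z/4$ changes $\zeta$ by a quantity of modulus $\asymp z/|\zeta|\asymp|k|$. So $|\Psi_0-\Psi_{z/4}|\asymp k^2$, while $|z+\Psi_0|\asymp|z+\Psi_{z/4}|\asymp z$. Therefore $|z\int_0^\infty e^{-zt}\rho_0(t)dt|\asymp|k|^{1/2}$.
\end{proof}

\subsection{Long waves}

From now on $\gamma=\gamma_n$. The next two lemmas are proved in Appendix \ref{appB}. The first is a Wigner function estimate in the spirit of \cite{JKO}.

\begin{lemma}\label{lem:duh}
\begin{enumerate}
\item[(i)] For even $h$, $\big|\widehat{e^{tL_k}h}(q)-e^{-tm_k(q)}\widehat h(q)\big|\le2\|h\|$. In particular $|\widehat h^k(t,q)|\le3$.
\item[(ii)] Fix $k\in\R$ and $t,a>0$. Uniformly over $q$ such that $nm_0(q)\ge a$,
\[
\widehat h^{k/n}(t\theta_n,q)=e^{-t\psi(k)}\frac{m_0(q)}{m_0(q)+2ik/n}+o(1).
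\]
\end{enumerate}
\end{lemma}

When $\gamma_\infty=0$, we say that a sequence $w^n\in\ell^2$ has \emph{shape} $W$ if
\[
\ve_n^{1/4}\,\widehat w^{\,n}(\sqrt{\ve_n}\,p)\,\mathbf 1_{\{\sqrt{\ve_n}|p|\le\pi\}}\longrightarrow W(p)\quad\text{in }L^2(\R).
\]
In that case $\|w^n\|^2\to\int|W|^2\frac{dp}{2\pi}$. The vectors which enter the bracket \eqref{br} are
\[
z_j^{n,k}=\sqrt{\theta_nr_j}\;w_j\big(k/n,g^{k/n}\big).
\]
By \eqref{dirk} and Lemmas \ref{lem:fd} and \ref{lem:est},
\begin{equation}\label{znorm}
\sum_j\|z_j^{n,k}\|^2=\tfrac14\theta_n\Re\Psi(k/n)\le C(1+k^2).
\end{equation}

\begin{lemma}\label{lem:shape}
Fix $k\in\R$.
\begin{enumerate}
\item[(i)] If $\gamma_\infty=0$, then $z^{n,k}_j$ has shape $-\sigma_j(p)\,ik/(\nu_p+i\alpha k)$, where $\sigma_1=\sqrt{1-\alpha}$ and $\sigma_2=-ip\sqrt{\lambda/2}$. Note that $|\sigma_1|^2+|\sigma_2|^2=\nu_p/2$.
\item[(ii)] If $\gamma_\infty>0$, then $z_j^{n,k}\to ikz_j$ in $\ell^2$. The vectors $z_j$ are real and independent of $k$, with $z_j\cdot v_j=0$ and $\|z_1\|^2+\|z_2\|^2=\kappa/4$.
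\end{enumerate}
\end{lemma}

\section{Hydrodynamic limit and local equilibrium}

\subsection{Spreading of a wave}

The following lemma does not use \eqref{low}.

\begin{lemma}\label{lem:spread}
Suppose that $\sum_x(\eta_x^n)^2\delta_{x/n}$ converges weakly. For fixed $j,k,t$,
\[
I_{n,j}:=\frac1{\theta_n}\int_0^{t\theta_n}\E\sup_x\big|\tau_xz_j^{n,k}\cdot U_s\eta^n\big|^2ds\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Assume $\|\eta^n\|\le1$, and write $\eta(s)=U_s\eta^n$ and $z=z_j^{n,k}$. The quantity $I_{n,j}^{1/2}$ is a seminorm in each of $z$ and $\eta^n$, bounded by $\sqrt t\,\|z\|\|\eta^n\|$. So we may modify either vector by a term whose norm is asymptotically as small as we like.

\smallskip\noindent\textsc{Case $\gamma_\infty=0$.} By Lemma \ref{lem:shape} we may assume that $\widehat z$ is supported in $\Lambda_n=\{a\le|q|/\sqrt{\ve_n}\le1/a\}$, for a fixed $a>0$. Let $\widehat h=\mathbf 1_{\Lambda_n}$. Then $\|h\|\to0$, and
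\[
\sup_x|\tau_xz\cdot\eta(s)|^2\le\|z\|^2Q_{[h]_0}(\eta(s)).
\]
On $\Lambda_n$ we have $m_0\ge a^2\ve_n/C$. Thus \eqref{wig} and Lemma \ref{lem:duh}(i) give
\[
\E\,Q_{[h]_0}(\eta(s))\le e^{-a^2\ve_ns/C}+2\|h\| .
\]
This suffices, since $\ve_n\theta_n\ge\sqrt n$.

\smallskip\noindent\textsc{Case $\gamma_\infty>0$.} We may assume that $z$ is fixed and finitely supported, and that $\eta^n$ is supported in $[-Rn,Rn]$. It is then enough to show that the time average of $\E\sum_x\eta_x(s)^4$ tends to zero. For $\mathbf x\in\Z^4$ let
\[
F_s(\mathbf x)=\sum_{y\in\Z}\E\prod_{l=1}^4\eta_{x_l+y}(s).
\]
This is a bounded function on the quotient $\Z^4/\Z$ by diagonal translations. It solves $\partial_sF=\mc GF$, where
\[
\mc GF(\mathbf x)=\sum_{l=1}^4\big(F(\mathbf x+\mathbf e_l)-F(\mathbf x-\mathbf e_l)\big)+\lambda\sum_y\big(F(\mathbf x^{y,y+1})-F(\mathbf x)\big)-2\gamma_n\,\mathsf n(\mathbf x)F(\mathbf x).
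\]
Here $\mathbf x^{y,y+1}$ is obtained by applying the transposition $(y,y+1)$ to every coordinate, and $\mathsf n(\mathbf x)\in\{0,2,4\}$ counts the sites which occur an odd number of times in $\mathbf x$.

The operator $\mc G$ is bounded on $\ell^\infty$ and on $\mc H=\ell^2(\Z^4/\Z)$. On $\mc H$ its first term is antisymmetric, and the other two are symmetric and nonpositive. We have $\|F_0\|_{\mc H}^2=\sum_y(\eta^n\cdot\tau_y\eta^n)^4\le4Rn+1$, so $F_s\in\mc H$ for all $s$.

Up to translation and permutation, the points with $\mathsf n=0$ are the points $(0,0,y,y)$. The numbers $F_s(0,0,y,y)$ are nonnegative and their sum over $y$ is at most $1$. Hence $\|F_s\mathbf 1_{\{\mathsf n=0\}}\|^2_{\mc H}\le3$, and
\[
\partial_s\|F_s\|_{\mc H}^2\le-8\gamma_n\big(\|F_s\|_{\mc H}^2-3\big),\qquad\text{so that}\qquad \|F_s\|_{\mc H}^2\le3+Cne^{-8\gamma_ns}.
\]
It follows that $\bar F^n=\theta_n^{-1}\int_0^{t\theta_n}F_sds$ is bounded in $\mc H$, and that $\mc G\bar F^n=(F_{t\theta_n}-F_0)/\theta_n\to0$.

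Any weak limit point $\bar F$ satisfies $\mc G\bar F=0$, with $\gamma_\infty$ in place of $\gamma_n$. Taking the scalar product with $\bar F$ shows that $\bar F$ is invariant under all the transpositions. Their orbits in $\Z^4/\Z$ are infinite, except that of $\mathbf 0$. So $\bar F$ is supported at $\mathbf 0$. But then $0=\mc G\bar F(0,0,0,1)=-\bar F(\mathbf 0)$. Thus $\bar F^n(\mathbf 0)\to0$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{th:hl}}

Fix $k\in\R$ and let $Y_n=\sum_xe^{ikx/n}(U_{t\theta_n}\eta^n)_x^2$. By \eqref{wig},
\begin{equation}\label{mean}
\E Y_n=\int_{-\pi}^\pi\widehat h^{k/n}(t\theta_n,q)\,\overline{\widehat\eta^{\,n}(q+\tfrac k{2n})}\,\widehat\eta^{\,n}(q-\tfrac k{2n})\,\frac{dq}{2\pi}.
\end{equation}
By Lemma \ref{lem:duh}, the first factor is bounded by $3$, and it equals $e^{-t\psi(k)}+O(1/R)+o(1)$ on $\{nm_0(q)\ge R\}$. If $\alpha=0$, then $n\gamma_n\to\infty$ and the complement of this set is eventually empty. If $\alpha>0$, its contribution vanishes by \eqref{low}. Hence $\E Y_n\to e^{-t\psi(k)}\int e^{iku}\mathfrak m(du)$.

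Now apply \eqref{ito} with $H_s=[h^{k/n}(t\theta_n-s)]_{k/n}$. The drift vanishes, so the variance of $Y_n$ is the expectation of \eqref{br}. Split $h^{k/n}$ as in Lemma \ref{lem:rho}, and use \eqref{dirk} and $\sum_x(\tau_xv_j\cdot\eta)^2\le2\|\eta\|^2$. We get
\[
\E|Y_n-\E Y_n|^2\le C(I_{n,1}+I_{n,2})+C\int_0^\infty\mc D_{k/n}(\rho(s))\,ds\longrightarrow0 .
\]
Fourier inversion and dominated convergence give the result for $f\in\mc S(\R)$. The total mass converges to that of the limit, so the result extends to bounded continuous $f$.

The last assertion of the theorem follows from the next lemma. Indeed, a real sequence $\eta^n$ of shape $W\ne0$ has $\mathfrak m=\big(\int|W|^2\frac{dp}{2\pi}\big)\delta_0$, and for $\alpha>0$ the limit below differs from $\int P_tf\,d\mathfrak m$ for some $f$.\qed

\begin{lemma}\label{lem:long}
Let $\gamma_\infty=0$ and $t>0$, and let $w^n$ be real with shape $W$. For bounded continuous $f$,
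\[
\E\sum_xf\big(\tfrac xn\big)(U_{t\theta_n}w^n)_x^2\longrightarrow\int_\R|W(p)|^2\,\nu_p\,G_pP_tf(0)\,\frac{dp}{2\pi}.
\]
\end{lemma}

\begin{proof}
By L\'evy's continuity theorem it is enough to take $f(u)=e^{iku}$. Put $q=\sqrt{\ve_n}\,p$ in \eqref{mean}. Since $n\sqrt{\ve_n}\to\infty$, the rescaled product of the last two factors converges to $|W|^2$ in $L^1$. For $p\ne0$ we have $m_0(q)/2\ve_n\to\nu_p$. So by Lemma \ref{lem:duh} the first factor converges boundedly to $e^{-t\psi(k)}\nu_p/(\nu_p+i\alpha k)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

By \eqref{rev} and translation invariance,
\begin{equation}\label{dual}
\tau_{x_n}w\cdot\omega(t\theta_n)\overset{\rm law}{=}\sum_y\eta_y\sqrt{T\big(\tfrac{x_n-y}n\big)}\;\xi_y,\qquad\eta=U_{t\theta_n}Jw .
\end{equation}
Theorem \ref{th:hl} applies to the constant sequence $Jw$. Thus $\sum_y\eta_y^2\delta_{y/n}$ converges in probability to $\|w\|^2$ times the law of $Z_t$. The variance of \eqref{dual} given $\eta$ therefore converges to $T_t(u)\|w\|^2$. Since $Z_t$ has no atoms, $\max_y\eta_y^2\to0$ in probability. Lyapunov's central limit theorem, applied given $\eta$, concludes the proof.\qed

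\smallskip
In the same way, \eqref{dual} and Lemma \ref{lem:long} show that if $w^n$ is real with shape $W$ and $x_n/n\to u$, then
\begin{equation}\label{longT}
\E\big(\tau_{x_n}w^n\cdot\omega(t\theta_n)\big)^2\longrightarrow\int_\R|W(p)|^2\,\nu_p\,G_p^*T_t(u)\,\frac{dp}{2\pi}.
\end{equation}
A long wave thus carries the temperature $\nu_pG_p^*T_t(u)$, which in general differs from $T_t(u)$ when $\alpha>0$.

\section{Energy fluctuations}

\subsection{Strategy of the proof of Theorem \ref{th:fl}}

After addition of the corrector, the field is the sum of its initial value, a closed drift term and a martingale. We need to show that the corrector is small uniformly in time, and to find the limit of the bracket. The first point follows from a concentration inequality. The second also uses local equilibrium and \eqref{longT}. Until Section \ref{sec:four} we assume $\E\xi_0^{16}<\infty$.

\subsection{Concentration}

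Write $\bar Q_H(t)=Q_H(\omega(t))-\E\,Q_H(\omega(t))$. In the next lemma the variance of $\xi_0$ is arbitrary.

\begin{lemma}\label{lem:conc}
Let $\mathsf p\in\{2,8\}$, and let $\xi_0$ be centered with $\mathsf M=\|T\|_\infty\|\xi_0\|^2_{L^{2\mathsf p}}<\infty$. With a universal constant $C$, for all $0\le t_0\le t$ and all real $w$, $H$, $(H_s)$,
\begin{align}
\|w\cdot\omega(t)\|^2_{L^{2\mathsf p}}&\le C\mathsf M\|w\|^2,\label{c1}\\
\Big\|\sup_{t_0\le s\le t}\big|M_s[H]-M_{t_0}[H]\big|\Big\|_{L^{\mathsf p}}&\le C\mathsf M\Big(\sup_s\|H_s\|_\HS^2+\int_{t_0}^t\mc D(H_s)\,ds\Big)^{1/2},\label{c2}\\
\|\bar Q_H(t)\|_{L^{\mathsf p}}&\le C\mathsf M\|H\|_\HS .\label{c3}
\end{align}
Moreover, for every $C^1$ curve of Hilbert--Schmidt matrices,
\begin{equation}\label{ito2}
\bar Q_{H_t}(t)=\bar Q_{H_0}(0)+\int_0^t\bar Q_{(\partial_s+L)H_s}(s)\,ds+M_t[H].
\end{equation}
\end{lemma}

The linear and quadratic forms are first defined for finitely supported $w$ and $H$, and then extended by continuity using \eqref{c1} and \eqref{c3}.

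\begin{proof}
Given the clocks, $w\cdot\omega(t)=U_t^*w\cdot\omega(0)$ is a sum of independent centered variables, and $\|U_t^*w\|=\|w\|$. The Marcinkiewicz--Zygmund inequality gives \eqref{c1}. Consequently the jump size $\Delta_v(s)=-4(v\cdot\omega(s))(w_v(H_s)\cdot\omega(s))$ satisfies $\|\Delta_v(s)\|_{L^{\mathsf p}}\le C\mathsf M\|w_v(H_s)\|$.

Kunita's inequality for compensated Poisson integrals \cite[Theorem 4.4.23]{A} bounds the $\mathsf p$-th power of the left side of \eqref{c2} by
\[
C\,\E\Big(\int_{t_0}^t\sum_vr_v\Delta_v^2\,ds\Big)^{\mathsf p/2}+C\,\E\int_{t_0}^t\sum_vr_v|\Delta_v|^{\mathsf p}\,ds .
\]
Minkowski's inequality, \eqref{dir} and $\|w_v(H)\|\le\|H\|_\HS$ give \eqref{c2}.

At $t=0$, \eqref{c3} follows from Burkholder's inequality for the martingale, indexed by $x$, with increments $H(x,x)(\omega_x^2-\E\omega_x^2)+2\omega_x\sum_{y<x}H(x,y)\omega_y$. For $t>0$, first replace $\omega(0)$ by its restriction to $[-N,N]$. The preceding bounds remain valid. With $H_s=e^{(t-s)L}H$, formula \eqref{ito} gives
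\[
\bar Q_H(t)=\bar Q_{H_0}(0)+M_t[H].
\]
By \eqref{dir}, $\|H_s\|_\HS\le\|H\|_\HS$ and $2\int_0^t\mc D(H_s)ds\le\|H\|_\HS^2$. This proves \eqref{c3} uniformly in $N$. Linear forms converge in $L^{2\mathsf p}$ as $N\to\infty$, so \eqref{c3} holds for the original data and finitely supported $H$.

Finally, \eqref{ito2} is It\^o's formula when the $H_s$ are supported in a fixed finite box. The general case follows by truncating $H_s$, using \eqref{c2}, \eqref{c3} and the boundedness of $L$. The right side of \eqref{ito2} provides a c\`adl\`ag version of the left side.
\end{proof}

\subsection{The corrected field}

For real $\phi\in\ell^2$, let $D_\phi$ be the diagonal matrix with entries $\phi_x$, and set
\[
K_\phi=\int_{-\pi}^\pi\widehat\phi(k)\,[K^k]_k\,\frac{dk}{2\pi},\qquad H_\phi=D_\phi+K_\phi .
\]
These matrices are real, since $K^{-k}=\overline{K^k}$. Letting $\Psi$ act as a Fourier multiplier, Lemma \ref{lem:fd} and Plancherel's identity give
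\begin{equation}\label{LH}
LH_\phi=-D_{\Psi\phi},\qquad\|K_\phi\|^2_\HS=\int|\widehat\phi|^2\|K^k\|^2\frac{dk}{2\pi},\qquad\mc D(H_\phi)=\int|\widehat\phi|^2\Re\Psi\,\frac{dk}{2\pi}.
\end{equation}

We call a real sequence $\phi^n\in\ell^2$ \emph{admissible with limit $f$} if $\Phi_n(k)=n^{-1}\widehat\phi^{\,n}(k/n)\mathbf 1_{\{|k|\le\pi n\}}$ converges pointwise to $\widehat f(k)$, and $\sup_{n,k}(1+|k|)^N|\Phi_n(k)|<\infty$ for every $N$. By Poisson summation, $f(\cdot/n)$ is admissible for $f\in\mc S(\R)$. By Lemma \ref{lem:est}, if $\phi^n$ is admissible then so are $\theta_n\Psi\phi^n$ and $e^{-t\theta_n\Psi}\phi^n$. The latter has limit $P_tf$, with bounds uniform in $t$. Every admissible sequence satisfies
\begin{equation}\label{adm}
\|\phi^n\|_\infty\le C,\quad\|\phi^n\|^2\le Cn,\quad\|K_{\phi^n}\|_\HS^2\le Cnd_n,\quad\theta_n\mc D(H_{\phi^n})\le Cn .
\end{equation}

\subsection{Convergence of the quadratic variation}

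We have $\sqrt{\theta_nr_j}\,w_{\tau_xv_j}(H_{\phi^n})=\tau_xz^n_{j,x}$, where
\[
z^n_{j,x}=\int\Phi_n(k)\,e^{ikx/n}\,z_j^{n,k}\,\frac{dk}{2\pi}.
\]
By \eqref{br}, the bracket of $n^{-1/2}M_{t\theta_n}[H_{\phi^n}]$ has time derivative
\[
\Gamma_n(t,\phi^n)=\frac{16}n\sum_{j,x}Y_{j,x},\qquad Y_{j,x}=\big(\tau_xv_j\cdot\omega(t\theta_n)\big)^2\big(\tau_xz_{j,x}^n\cdot\omega(t\theta_n)\big)^2 .
\]
By \eqref{c1} and \eqref{adm}, $\E\,\Gamma_n\le C$ uniformly in $t$.

\begin{proposition}\label{prop:qv}
If $\phi^n$ is admissible with limit $f$ and $t>0$, then $\Gamma_n(t,\phi^n)\to\mathbb Q_t(f)$ in $L^1$.
\end{proposition}

\begin{proof}
Write $\omega=\omega(t\theta_n)$. By \eqref{znorm} the norms $\|z^n_{j,x}\|$ are uniformly bounded. If $x_n/n\to u$, Lemma \ref{lem:shape} and dominated convergence give
\begin{equation}\label{zlim}
\begin{cases}z^n_{j,x_n}\text{ has shape }-\sigma_j(p)\,G_pf'(u)&\text{if }\gamma_\infty=0,\\ z^n_{j,x_n}\to f'(u)z_j\text{ in }\ell^2&\text{if }\gamma_\infty>0.\end{cases}
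\end{equation}
So $\sum_j\|z^n_{j,x_n}\|^2$ converges to $\mathsf e(u)$, which is $\frac1{4\pi}\int\nu_p(G_pf'(u))^2dp$ in the first case and $\kappa f'(u)^2/4$ in the second. By \eqref{dir} and \eqref{LH},
\[
\frac1n\sum_{j,x}\|z^n_{j,x}\|^2=\frac{\theta_n}{4n}\mc D(H_{\phi^n})\longrightarrow\frac14\int|\widehat f|^2\Re\psi\,\frac{dk}{2\pi}=\int\mathsf e(u)\,du .
\]
The last equality is Plancherel's identity, together with \eqref{psiint} below in the first case. By \eqref{c1}, the sites $|x|>Rn$ therefore contribute at most $C\int_{|u|>R}\mathsf e+o(1)$ to $\E\,\Gamma_n$. We may restrict to $|x|\le Rn$ and let $R\to\infty$ at the end.

Fix $j$ and an integer $\ell$. With $x=\lfloor nu\rfloor$, put $Y^\ell(u)=\ell^{-1}\sum_{y=0}^{\ell-1}Y_{j,x+y}$. These variables are bounded in $L^2$, and
\[
\frac1n\sum_{|x|\le Rn}Y_{j,x}=\int_{-R}^RY^\ell(u)\,du+O(\ell/n)\quad\text{in }L^1.
\]
We let $n\to\infty$ and then $\ell\to\infty$.

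\smallskip\noindent\textsc{Case $\gamma_\infty>0$.} By \eqref{zlim}, Corollary \ref{cor} and the Cram\'er--Wold device, $Y^\ell(u)$ converges in law to
\[
f'(u)^2\;\frac1\ell\sum_{y=0}^{\ell-1}(\tau_yv_j\cdot\tilde\omega)^2(\tau_yz_j\cdot\tilde\omega)^2,
\]
where the $\tilde\omega_x$ are independent centered Gaussian variables of variance $T_t(u)$. By the ergodic theorem and $z_j\cdot v_j=0$, this converges in $L^1$ to $f'(u)^2T_t(u)^2\|z_j\|^2$ as $\ell\to\infty$. Dominated convergence in $u$ and summation over $j$ give the second line of \eqref{Q}.

\smallskip\noindent\textsc{Case $\gamma_\infty=0$.} Let $Z^n(u)=\tau_xz^n_{j,x}$. For fixed $y$, the sequences $\tau_yz^n_{j,x+y}$ and $z^n_{j,x}$ have the same shape, because $\ve_n\to0$. Their difference thus tends to zero in $\ell^2$. By \eqref{c1}, up to $o(1)$ in $L^1$,
\[
Y^\ell(u)=\big(Z^n(u)\cdot\omega\big)^2\;\frac1\ell\sum_{y=0}^{\ell-1}(\tau_{x+y}v_j\cdot\omega)^2 .
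\]
The last factor is a quadratic form with Hilbert--Schmidt norm at most $C\ell^{-1/2}$. Its mean tends to $T_t(u)$, by Corollary \ref{cor} and \eqref{c1}. So \eqref{c3} and the Cauchy--Schwarz inequality give
\[
\limsup_n\E\big|Y^\ell(u)-T_t(u)(Z^n(u)\cdot\omega)^2\big|\le C\ell^{-1/2}.
\]

It remains to study $\int_{-R}^RT_t(u)(Z^n(u)\cdot\omega)^2du$. This is again a quadratic form. The square of its Hilbert--Schmidt norm is
\[
\iint_{[-R,R]^2}T_t(u)T_t(u')\big(Z^n(u)\cdot Z^n(u')\big)^2du\,du' .
\]
For $u\ne u'$ we have $|\lfloor nu\rfloor-\lfloor nu'\rfloor|\sqrt{\ve_n}\to\infty$. Hence $Z^n(u)\cdot Z^n(u')\to0$, by \eqref{zlim} and the Riemann--Lebesgue lemma. By \eqref{c3} the variance of the form tends to zero. By \eqref{longT} and \eqref{zlim} its mean tends to
\[
\int_{-R}^RT_t(u)\int_\R|\sigma_j(p)|^2\big(G_pf'(u)\big)^2\nu_p\,G_p^*T_t(u)\,\frac{dp}{2\pi}\,du .
\]
Summing over $j$ and multiplying by $16$ gives the first line of \eqref{Q}.
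\end{proof}

\subsection{Finite-dimensional distributions}\label{sec:fdd}

Fix $t\ge0$ and $f\in\mc S(\R)$. For $s\in[0,t]$ let $\phi^n_s=e^{-(t-s)\theta_n\Psi}f(\cdot/n)$. By \eqref{LH},
\[
(\partial_s+\theta_nL)H_{\phi^n_s}=K_{\theta_n\Psi\phi^n_s}.
\]
Apply \eqref{ito2} in the time scale $\theta_n$, and bound all the terms involving a matrix $K$ by \eqref{c3} and \eqref{adm}. We obtain
\begin{equation}\label{mild}
\mc E^n_t(f)=\frac1{\sqrt n}\sum_x\phi^n_0(x)\,T\big(\tfrac xn\big)(\xi_x^2-1)+\mc M^n_t+O(d_n^{1/2})\quad\text{in }L^2,
\end{equation}
where $\mc M^n$ is a martingale with bracket $\int_0^\cdot\Gamma_n(s,\phi^n_s)\,ds$. By linearity, \eqref{mild} also holds for a sum $\sum_l\mc E^n_{t_l}(f_l)$, with $t=\max t_l$. The sequence $\phi^n_s$ is then admissible with limit $f_s=\sum_{l:\,t_l\ge s}P_{t_l-s}f_l$.

The functions $u\mapsto\phi_0^n(\lfloor nu\rfloor)$ are uniformly bounded. They converge pointwise to $f_0$ with convergence of the $L^2$ norms, hence in $L^2$. By Lyapunov's theorem, the first term of \eqref{mild} is asymptotically Gaussian with variance $\chi\int T^2f_0^2$.

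By Proposition \ref{prop:qv} and dominated convergence, the bracket of $\mc M^n$ converges in $L^1$ at each time to $\int_0^\cdot\mathbb Q_s(f_s)\,ds$. To control the jumps, note that $\|w_v(H_\phi)\|\le\|\phi\|_\infty+\|K_\phi\|_\HS$. Thus \eqref{c1} and \eqref{adm} give
\[
\E\sum_{s\le t}|\Delta\mc M^n_s|^4\le\frac{C\theta_n}{n^2}\sup_s\sum_vr_v\|w_v(H_{\phi^n_s})\|^4\le\frac{C(1+nd_n)}n\longrightarrow0 .
\]
The martingale central limit theorem \cite[Theorem 7.1.4]{EK} shows that $\mc M^n$ converges, as a process, to the continuous Gaussian martingale with that deterministic bracket.

Its hypotheses persist when we condition on events which depend only on $\omega(0)$ and have probability bounded below. The two terms of \eqref{mild} are therefore asymptotically independent. This proves the convergence of finite-dimensional distributions, with covariance \eqref{cov}. The covariances converge because $\mc E^n_t(f)$ is bounded in $L^8$ by \eqref{c3}.

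\subsection{Tightness}

By Mitoma's criterion \cite{M}, it is enough to show that each real process $\mc E^n(f)$ is tight with continuous limit points. Let $\phi=f(\cdot/n)$. By \eqref{ito2} and \eqref{LH},
\begin{multline*}
\mc E^n_t(f)=\mc E_0^n(f)-\int_0^tn^{-1/2}\bar Q_{D_{\theta_n\Psi\phi}}(s\theta_n)\,ds+n^{-1/2}M_{t\theta_n}[H_\phi]\\
-n^{-1/2}\big(\bar Q_{K_\phi}(t\theta_n)-\bar Q_{K_\phi}(0)\big).
\end{multline*}
The integrand is bounded in $L^2$ by \eqref{c3} and \eqref{adm}. The integral is thus $\frac12$-H\"older continuous, with a constant bounded in $L^2$. The martingale converges to a continuous process, as in Section \ref{sec:fdd}.

For the corrector, apply \eqref{ito2} with $H=K_\phi$ on a microscopic time interval $[l,l+1]$. Since $L$ is bounded, \eqref{c2} and \eqref{c3} give
\[
\Big\|\sup_{l\le s\le l+1}|\bar Q_{K_\phi}(s)|\Big\|_{L^8}\le C\|K_\phi\|_\HS\le C\sqrt{nd_n}.
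\]
Summing the eighth powers over $l\le t_*\theta_n$,
\[
\E\sup_{t\le t_*}\big|n^{-1/2}\bar Q_{K_\phi}(t\theta_n)\big|^8\le C\theta_nd_n^4\le Cn^{-1/2}.
\]
This proves Theorem \ref{th:fl}(ii).

\subsection{Removing the high moments}\label{sec:four}

Assume only $\E\xi_0^4<\infty$. Write $\xi_x=\xi'_x+\xi''_x$, where $\xi'_x$ is a truncation of $\xi_x$, centered and normalized to variance $1$. The norm $a=\|\xi_0''\|_{L^4}$ can be made arbitrarily small, and we may assume $a>0$. Let $\omega'$ and $\omega''$ be the corresponding solutions, driven by the same clocks. Then
\[
Q_H(\omega)-Q_H(\omega')=\tfrac14\big(Q_H(\omega^+)-Q_H(\omega^-)\big),\qquad\omega^\pm=a^{-1/2}\omega''\pm a^{1/2}(\omega+\omega').
\]
Each $\omega^\pm$ is a solution with data of the form \eqref{init}, for centered i.i.d.\ variables of $L^4$ norm at most $C\sqrt a$. By \eqref{c3} with $\mathsf p=2$, the fluctuation fields of $\omega$ and $\omega'$, tested against $f$, differ by at most $Ca$ in $L^2$, uniformly in $n$ and $t$. The theorem holds for $\omega'$, and $\operatorname{Var}(\xi_0'^2)\to\chi$ as $a\to0$. This proves Theorem \ref{th:fl}(i).\qed

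\appendix

\section{Construction of the dynamics}\label{appA}

After compensation of the clocks, \eqref{sde} becomes
\[
d\omega=(A-2B)\omega\,dt-2\sum_v(v\cdot\omega)\,v\,(dN_v-r_v\,dt).
\]
Consider either $\ell^2(\Z)$ or the weighted space with squared norm $\sum_x\omega_x^2/(1+x^2)$. In both, $A-2B$ is bounded and $\sum_vr_v(v\cdot\omega)^2\|v\|^2\le C\|\omega\|^2$. Picard iteration gives a unique square integrable c\`adl\`ag solution, which depends linearly and continuously on the initial condition. The data \eqref{init} belong to the weighted space. We define the columns of $U_t$ as the solutions started from the $e_y$.

Let $U^N_t$ be the flow obtained by keeping only the clocks of the vectors supported in $[-N,N]$. It is a finite product of the orthogonal operators $e^{sA}$ and $R_v$. By Gronwall's lemma, $\E\|U_t^N\eta-U_t\eta\|^2\to0$ for $\eta\in\ell^2$. So $U_t$ is almost surely an isometry.

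Reading the product backwards and using $JAJ=-A$, we see that $(U_t^N)^*$ has the law of $JU_t^NJ$. The entries converge in probability, which gives \eqref{rev}. In particular $U_t^*$ is also an isometry, and $U_t$ is orthogonal. Truncating the initial condition gives $w\cdot\omega(t)=U_t^*w\cdot\omega(0)$ for the data \eqref{init}.

\section{Computations for long waves}\label{appB}

\begin{proof}[Proof of Lemma \ref{lem:duh}]
Let $h(s)=e^{sL_k}h$. By \eqref{Lk},
\begin{equation}\label{duh}
\widehat h(t,q)=e^{-tm_k(q)}\widehat h(0,q)+\int_0^te^{-(t-s)m_k(q)}\,\Theta(s,q)\,ds,
\end{equation}
where $\Theta=4\gamma h_0(s)+4\lambda(\cc h_0(s)-h_1(s))(\cc-\cos q)$. Since $|\cc-\cos q|\le1-\cc\cos q$ and $\|h(s)\|\le\|h\|$, we have $|\Theta|\le2\|h\|\Re m_k(q)$. This proves (i).

For (ii), take $h=e_0$ and the wave number $k/n$. All the estimates that follow are uniform on $\{nm_0(q)\ge a\}$. We have $\cc=1+O(n^{-2})$ and $1-\cos q\le Cm_0$, so
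\[
m_{k/n}=m_0+2ik/n+o(m_0).
\]
By Lemmas \ref{lem:est} and \ref{lem:rho}, $h_0(s)=e^{-s\Psi}+o(1)$ and $h_1(s)=o(1)$, uniformly in $s$, where $\Psi=\Psi(k/n)$. Hence $\Theta=m_0\,(e^{-s\Psi}+o(1))$. Since $\theta_n\ge n^{3/2}$, we also have $\theta_nm_0\to\infty$ and $\Psi=o(m_0)$. Inserting this in \eqref{duh},
\[
\widehat h(t\theta_n,q)=\frac{m_0\,e^{-t\theta_n\Psi}}{m_{k/n}-\Psi}+o(1),
\]
which is (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shape}]
We may assume $k\ne0$.

(i) By \eqref{Lk} and Lemma \ref{lem:fd}, for any wave number the corrector satisfies
\[
m\,\widehat K(q)=-4i\sn(\cos q-K_1)-4\lambda K_1(\cc-\cos q).
\]
Take the wave number $k/n$ and $q=\sqrt{\ve_n}\,p$, with $p\neq0$ fixed, and put $q'=q-k/2n$. Recall that $1/n=o(\sqrt{\ve_n})$. We have
\[
K_1=O\Big(\frac1{n\sqrt{\ve_n}}\Big),\qquad\cc-\cos q'=O(\ve_n),\qquad\frac{m_{k/n}(q')}{2\ve_n}\to\nu_p+i\alpha k .
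\]
Therefore $n\ve_n\widehat K(q')\to-ik/(\nu_p+i\alpha k)$. By \eqref{wj},
\[
\widehat w_1(q)=\widehat K(q'),\qquad\widehat w_2(q)=\widehat K(q')\,\widehat v_2(q-k/n)+O(1/n),
\]
and $\widehat v_2(q-k/n)\sim-i\sqrt{\ve_n}\,p/\sqrt2$. Since $\ve_n^{1/4}\sqrt{\theta_nr_j}=n\sqrt{\ve_nr_j}$, the rescaled transforms converge pointwise to the stated shapes.

The norms converge too. Indeed, for $\gamma_\infty=0$,
\begin{equation}\label{psiint}
\psi(k)=\frac1\pi\int_\R\frac{k^2\,dp}{\nu_p+i\alpha k},\qquad\text{so that}\qquad\frac14\Re\psi(k)=\int_\R\frac{\nu_p}2\,\frac{k^2}{\nu_p^2+\alpha^2k^2}\,\frac{dp}{2\pi},
\end{equation}
and $\frac14\Re\psi(k)$ is the limit of \eqref{znorm}. Pointwise convergence and convergence of the norms imply convergence in $L^2(\R;\mathbb C^2)$.

(ii) Near $(0,\gamma_\infty)$, the quantities $\zeta$ and $X$ are smooth in $(k,\gamma)$, and $|X|<1$. So $w_j(k,g^k)$ is a smooth $\ell^2$-valued function of $(k,\gamma)$ there. It vanishes at $k=0$, it is orthogonal to $v_j$, and it is conjugated by $k\mapsto-k$. Its derivative in $k$ at $0$ is thus $i$ times a real vector orthogonal to $v_j$. Since $\theta_n\sim\sqrt{\gamma_\infty}\,n^2$, the convergence follows. The value of $\|z_1\|^2+\|z_2\|^2$ is given by \eqref{znorm}.
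\end{proof}

\end{document}
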